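\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{tecu}{Tecu's theorem}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{A short proof of the removability theorem for H\"older graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tecu proved that every $\alpha$-H\"older graph is removable for continuous
$W^{1,p}$ functions if $\alpha>p/(2p-1)$, and that this fails if
$\alpha<p/(2p-1)$. We prove each half from first principles in about a page.
Removability follows from one integral identity and H\"older's inequality,
without the Jones--Smirnov theorem and under a weaker hypothesis. The
counterexample is a geometric series built from the tent function.
\end{abstract}

\maketitle

\section{Introduction}

A compact set $E\subset\R^2$ is \emph{$W^{1,p}$-removable} if every continuous
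function on $\R^2$ that belongs to $W^{1,p}(\R^2\setminus E)$ belongs to
$W^{1,p}(\R^2)$. Let $h$ be a homeomorphism of $[0,\infty)$. An
\emph{$h$-graph} is the graph $\Gamma$ of a function $f\colon[0,1]\to\R$ with
$|f(x)-f(x')|\le h(|x-x'|)$. If $h(\delta)=C\delta^\alpha$, we call $\Gamma$ an
\emph{$\alpha$-H\"older graph}. The main result of \cite{T} is the following.

\begin{tecu}
Let $1<p<\infty$ and $p'=p/(p-1)$.
\begin{enumerate}
\item[(i)] If $\int_0^1\bigl(t/h^{-1}(t)\bigr)^{p'}dt<\infty$, then every
$h$-graph is $W^{1,p}$-removable. This covers $\alpha$-H\"older graphs with
$\alpha>p/(2p-1)$.
\item[(ii)] If $0<\alpha<p/(2p-1)$, then some $\alpha$-H\"older graph is not
$W^{1,p}$-removable.
\end{enumerate}
\end{tecu}

We prove it in a slightly stronger form.

\begin{theorem}\label{main}
Let $1\le p<\infty$.
\begin{enumerate}
\item[(a)] Every $h$-graph is $W^{1,p}$-removable if
\begin{equation}\label{hyp}
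\liminf_{\delta\to0}\ \frac{h(\delta)^{2-1/p}}{\delta}<\infty .
\end{equation}
This covers $\alpha$-H\"older graphs with $\alpha\ge p/(2p-1)$.
\item[(b)] If $0<\alpha<p/(2p-1)$, then some $\alpha$-H\"older graph is not
$W^{1,p}$-removable.
\end{enumerate}
\end{theorem}

Part (a) implies (i). Indeed, if \eqref{hyp} fails, then
$h^{-1}(t)\le t^{2-1/p}$ for all small $t$. For these $t$ we have
$(t/h^{-1}(t))^{p'}\ge1/t$, so the integral in (i) diverges.

\subsection*{Previous proofs}
Tecu deduces (i) from the removability theorem of Jones and Smirnov \cite{JS},
which carries most of the difficulty. To apply it, he estimates a sum over
Whitney squares involving their shadows along hyperbolic geodesics.

For (ii) he follows ideas of Kaufman \cite{K84,K86}, who had found
non-removable graphs for $\alpha<1/2$. Mass is redistributed over nested
rectangles by partitions of unity. The resulting densities, their vertical
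derivatives, and the vertical derivatives of their primitives are then
estimated by three recursions. Doherty and Miller \cite{DM} adapted this method
to the Brownian graph. Liu \cite{L} combined it with singular integral
estimates to obtain conformally non-removable $\alpha$-H\"older graphs for all
$\alpha<2/3$, which strengthens (ii) for $p=2$.

The critical exponent $\alpha=p/(2p-1)$ was left open in \cite{T,DM}. Liu
\cite[\S1]{L} reports that removability at this exponent is established in a
separate note. I have not seen that note and cannot compare proofs with it, and
I claim no priority for the critical case.

\subsection*{What is new}
The contribution is the two proofs. Both address one question: must
$\int v_x$ vanish when $v$ is continuous, compactly supported, and of class
$W^{1,p}$ off $\Gamma$?

For (a), we integrate along vertical lines and along the translates of one
smoothed copy of $\Gamma$. This gives the identity \eqref{id}, which replaces
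both the Jones--Smirnov theorem and the verification of its hypothesis. There
are no Whitney squares, geodesics or shadows, and no sum over scales.

For (b), we keep the nested rectangles of Kaufman and Tecu, but make the
function exactly self-affine by means of the classical refinement identity for
the tent function. Each step is then the same linear operator, of the kind used
by Hutchinson \cite{H}, and the estimates follow by scaling. The densities and
the three recursions disappear.

Sections \ref{pos} and \ref{neg} contain the whole proof. Section \ref{cor}
derives the remaining results of \cite{T}, and a removability criterion that
goes a logarithm beyond the critical exponent and appears to be new.

\subsection*{Tools}
We use two textbook facts \cite[Theorems 2.1.4 and 2.2.2]{Z}. First, a
continuous function $v\in L^p(\Omega)$ lies in $W^{1,p}(\Omega)$ if and only if
it is ACL and its classical partial derivatives lie in $L^p(\Omega)$; these are
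then its weak derivatives. Here \emph{ACL} means locally absolutely continuous
on $\ell\cap\Omega$ for almost every horizontal and almost every vertical line
$\ell$. Second, bi-Lipschitz changes of variables preserve $W^{1,p}$ and obey
the chain rule. Integrals written without a differential are with respect to
area.

\section{Removability: proof of Theorem \ref{main}(a)}\label{pos}

Let $u$ be continuous on $\R^2$ and in $W^{1,p}(\R^2\setminus\Gamma)$.
Subscripts denote derivatives taken off $\Gamma$. They are defined almost
everywhere, since $\Gamma$ has area zero. Fix $\varphi\in C_c^\infty(\R^2)$,
supported in $[-r,r]^2$, and put $v=u\varphi$. It suffices to show that
\[
\int_{\R^2}v_x=\int_{\R^2}v_y=0 .
\]
Indeed, by the product rule, these equations for all $\varphi$ say that
$u_x,u_y\in L^p$ are the weak derivatives of $u$ on all of $\R^2$.

\subsection*{Vertical lines}
For almost every $x$, the function $v(x,\cdot)$ is continuous, has compact
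support, is locally absolutely continuous off at most one point, and has an
integrable derivative. The fundamental theorem of calculus, applied on each
side of that point, gives
\begin{equation}\label{vert}
\int_\R v_y(x,y)\,dy=0\qquad\text{for a.e. }x .
\end{equation}
In particular $\int_{\R^2}v_y=0$.

\subsection*{Translates of a smoothed graph}
Extend $f$ to $\R$ by the constants $f(0)$ and $f(1)$; it still has modulus
$h$. For $\delta>0$ put
\[
t=h(\delta),\qquad g(x)=\frac1\delta\int_x^{x+\delta}f(\xi)\,d\xi .
\]
Then $|g-f|\le t$ and $|g'(x)|=|f(x+\delta)-f(x)|/\delta\le t/\delta$.

If $|s|>t$, the curve $y=g(x)+s$ misses $\Gamma$. The shear
$(x,s)\mapsto(x,g(x)+s)$ is bi-Lipschitz, so $v(x,g(x)+s)$ is a Sobolev
function on $\{|s|>t\}$. For almost every such $s$ it is absolutely continuous
and compactly supported in $x$, so its $x$-derivative has integral zero:
\[
\int_\R(v_x+g'v_y)\bigl(x,g(x)+s\bigr)\,dx=0 .
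\]
Integrate over $|s|>t$. As the shear preserves area, $v_x+g'v_y$ has integral
zero over $\{|y-g(x)|>t\}$. Also $\int_{\R^2}g'v_y=0$ by \eqref{vert}, because
$g'$ is bounded and depends only on $x$. Hence
\begin{equation}\label{id}
\int_{\R^2}v_x\;=\;\int_{\R^2}(v_x+g'v_y)\;=\;\int_{\{|y-g(x)|\le t\}}(v_x+g'v_y).
\end{equation}

\subsection*{Conclusion}
The last strip lies in $S_t=\{|y-f(x)|\le2t\}$, so
\begin{equation}\label{key}
\Bigl|\int_{\R^2}v_x\Bigr|\le\int_{S_t}|v_x|+\frac t\delta\int_{S_t}|v_y| .
\end{equation}
The set $S_t\cap[-r,r]^2$ has area at most $8rt$. By H\"older's inequality,
\[
\Bigl|\int_{\R^2}v_x\Bigr|\le\|v_x\|_{L^1(S_t)}
+(8r)^{1-1/p}\,\frac{h(\delta)^{2-1/p}}{\delta}\,\|v_y\|_{L^p(S_t)} .
\]
As $\delta\to0$, the sets $S_t$ decrease to a null set, so both norms tend to
$0$. By \eqref{hyp}, the fraction stays bounded along some sequence
$\delta\to0$. Therefore $\int_{\R^2}v_x=0$. \qed

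\section{Non-removability: proof of Theorem \ref{main}(b)}\label{neg}

The assumption on $\alpha$ says that $1-1/p<1/\alpha-1$. So for a large integer
$N$ there is an integer $M$ with
\begin{equation}\label{par}
N^{1-1/p}<M\le\tfrac14N^{1/\alpha-1}.
\end{equation}
Put $B=4MN$. Then $M\ge2$ and $B^\alpha\le N$.

Let $\Lambda(y)=\max(1-|y|,0)$ be the tent function. Let $a_0,\dots,a_{J-1}$
list the integers $a$ with $|a|<N$, each repeated $M$ times, so that
$J=M(2N-1)<B/2$. Put $c_j=\Lambda(a_j/N)/M\in(0,1/M]$. Then
\begin{equation}\label{tent}
\sum_jc_j\,\Lambda(Ny-a_j)=\Lambda(y),
\end{equation}
because the two sides agree at the multiples of $1/N$ and are affine in
between. Define affine maps $A_j$ of the plane, and a linear operator $T$ on
functions, by
\[
A_j(x,y)=(Bx-2j,\;Ny-a_j),\qquad T\psi=\sum_jc_j\,\psi\circ A_j .
\]

\subsection*{The graph}
Let $K_0=[0,1]\times[-1,1]$ and $K_{n+1}=\bigcup_jA_j^{-1}(K_n)$. The
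rectangles
\[
A_j^{-1}(K_0)=\Bigl[\frac{2j}B,\frac{2j+1}B\Bigr]\times
\Bigl[\frac{a_j-1}N,\frac{a_j+1}N\Bigr]
\]
lie in $K_0$, and their projections to the $x$-axis are at least $1/B$ apart.
By induction the sets $K_n$ decrease, and $K_n$ consists of $J^n$ rectangles of
width $B^{-n}$ and height $2N^{-n}$ whose projections are at least $B^{-n}$
apart. Thus $K_n$ has area at most $2N^{-n}$, and $K=\bigcap_nK_n$ is a
nonempty compact set of area zero.

Given distinct points $(x,y),(x',y')\in K$, let $n\ge1$ be the first index for
which they lie in different rectangles of $K_n$. Then
\[
|y-y'|\le2N^{1-n}\le2NB^{-\alpha n}\le2N|x-x'|^\alpha .
\]
So $K$ lies in the graph $\Gamma$ of the $\alpha$-H\"older function
\[
f(x)=\min_{(x',y')\in K}\bigl(y'+2N|x-x'|^\alpha\bigr),\qquad 0\le x\le1
\]
(this is McShane's extension formula \cite{M}).

\subsection*{The function}
Let $\theta(x)=\min(\max(x,0),1)$, and define Lipschitz functions
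\[
u_0(x,y)=\theta(x)\Lambda(y),\qquad u_n=T^nu_0,\qquad d_n=u_{n+1}-u_n=T^nd_0 .
\]
Both $u_0$ and $u_1$ vanish if $x\le0$ or $|y|\ge1$. By \eqref{tent}, both
equal $\Lambda(y)$ if $x\ge1$. This is the case $n=0$ of the assertion
\begin{equation}\label{supp}
d_n=0\quad\text{and}\quad\partial_xu_n=0\qquad\text{outside }K_n .
\end{equation}
The general case follows by induction, since $z\notin K_{n+1}$ means that
$A_j(z)\notin K_n$ for every $j$.

If $\psi$ is Lipschitz and vanishes outside $K_0$, the terms of $T\psi$ have
disjoint supports. Hence $\|T\psi\|_\infty\le\|\psi\|_\infty/M$ and
$\|\partial_yT\psi\|_\infty\le(N/M)\|\partial_y\psi\|_\infty$. With
\eqref{supp} and the area bound for $K_n$, this gives
\[
\|d_n\|_\infty\le CM^{-n},\qquad
\|\partial_yd_n\|_p\le C\Bigl(\frac NM\Bigr)^nN^{-n/p}
=C\Bigl(\frac{N^{1-1/p}}M\Bigr)^n,
\]
where $C$ is independent of $n$. Both bounds are summable, by \eqref{par}.
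Therefore
\[
v=\sum_{n\ge0}d_n=\sum_{n\ge0}T^nd_0
\]
is continuous and supported in $K_0$. By \eqref{supp}, it equals $u_n-u_0$ on
the open set $\R^2\setminus K_n$. So $v$ is locally Lipschitz off $K$, and
almost everywhere
\[
v_x=-\theta'(x)\Lambda(y),\qquad|v_y|\le\sum_n|\partial_yd_n|\in L^p(\R^2).
\]
Thus $v\in W^{1,p}(\R^2\setminus\Gamma)$ and $\int_{\R^2}v_x=-1$. But the
derivatives of a compactly supported Sobolev function on $\R^2$ have integral
zero. Hence $v\notin W^{1,1}_{\rm loc}(\R^2)$, and $\Gamma$ is not
$W^{1,p}$-removable. \qed

\section{Consequences}\label{cor}

The other results of \cite{T} follow quickly. Part (2) below is due to Kaufman
\cite{K86}, and part (3) is credited in \cite{T} to P.~W.~Jones.

\begin{corollary}
\leavevmode
\begin{enumerate}
\item If \eqref{hyp} holds with $p=2$, then a homeomorphism $F$ of $\R^2$ that
is quasiconformal off an $h$-graph is quasiconformal.
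\item If $0<\alpha<1/2$, then some homeomorphism $F$ of $\R^2$ is
quasiconformal off an $\alpha$-H\"older graph but not on $\R^2$.
\item If $\alpha>1/2$, then a continuous function $F$ on $\R^2$ that is ACL off
an $\alpha$-H\"older graph, with $|\nabla F|\le1$ there, is ACL on $\R^2$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) For each disc $U$, the distortion inequality bounds
$\int_{U\setminus\Gamma}|DF|^2$ by a constant times the area of $F(U)$. Apply
Theorem \ref{main}(a) to the components of $\varphi F$, for
$\varphi\in C_c^\infty(\R^2)$. It gives $F\in W^{1,2}_{\rm loc}(\R^2)$, and the
distortion inequality holds almost everywhere.

(2) Section \ref{neg} applies unchanged with $p=\infty$ and $1/p=0$. The
function $u=u_0+v=\lim u_n$ is bounded and continuous. It is nondecreasing in
$x$, because $T$ preserves that property. Hence $F(x,y)=(x+u(x,y),y)$ is a
homeomorphism of $\R^2$. Off $K$ it is locally Lipschitz, with $u_x=0$ and
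$u_y$ bounded, so it is quasiconformal there. But
$F\notin W^{1,1}_{\rm loc}(\R^2)$, because $v\notin W^{1,1}_{\rm loc}(\R^2)$.

(3) Choose $p<\infty$ with $p/(2p-1)\le\alpha$. Theorem \ref{main}(a), applied
to the functions $\varphi F$, gives $F\in W^{1,p}_{\rm loc}(\R^2)$. So $F$ is
ACL.
\end{proof}

Using \eqref{key} at all scales at once gives a little more.

\begin{corollary}
Let $1<p<\infty$. If $\int_0^1\bigl(h^{-1}(t)/t^2\bigr)^p\,dt=\infty$, then
every $h$-graph is $W^{1,p}$-removable. For example, this holds if
$h(\delta)=\bigl(\delta^p\log(1/\delta)\bigr)^{1/(2p-1)}$ for small $\delta$.
\end{corollary}

\begin{proof}
In the setting of Section \ref{pos}, suppose that $c=|\int_{\R^2}v_x|>0$. The
function $G(s)=\int_\R|v_y(x,f(x)+s)|\,dx$ lies in $L^p(\R)$, by H\"older's
inequality and Fubini's theorem. For small $t$ we have
$\int_{S_t}|v_x|\le c/2$, and then \eqref{key} gives
\[
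\frac c2\cdot\frac{h^{-1}(t)}{t^2}\le\frac1t\int_{-2t}^{2t}G(s)\,ds .
\]
Hardy's inequality \cite[Theorem 327]{HLP} states that the operator
$G\mapsto t^{-1}\int_0^tG(s)\,ds$ is bounded on $L^p(0,\infty)$. So the right
side lies in $L^p(0,\infty)$, contrary to the hypothesis. In the example, the
integrand is comparable to $1/(t\log(1/t))$ near $0$.
\end{proof}

\end{document}
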